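\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assu}{Assumption}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\KL}{{\rm KL}}
\newcommand{\OPT}{{\rm OPT}}
\newcommand{\wh}{\widehat}

\begin{document}
\title{\bf The Information Limit for Clustering High-dimensional Time Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how accurately a large panel of stationary time series can be clustered when it is driven by common and cluster-specific factors. The factors may act nonlinearly and with arbitrary leads and lags, and no moment or mixing condition is imposed. Suppose that there are $d$ clusters and $n$ observations, with $n^{-1}\log d\to R$. If each cluster-specific factor is pervasive in its cluster, the optimal misclassification rate converges to the proportion of series which are clustered and whose information rate about their own factor is below $R$. The limit is the same as if all the factors were observed. A polynomial-time algorithm, which is given neither the law nor the number of clusters, comes arbitrarily close to it. Without pervasiveness the same algorithm approaches a second explicit bound, which is sharp for slowly growing clusters. For the Gaussian version of the model of Zhang, Pan, Yao and Zhou (2024), the threshold is a spectral integral.
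\end{abstract}

\section{Introduction}

Factor models give a natural meaning to a cluster of time series. All the series respond to some common factors, while the members of a cluster share further factors of their own. Ando and Bai (2017) fit such a model by iterated least squares. Zhang \emph{et al.} (2024) separate the two kinds of factors by their strength, apply $K$-means to a similarity matrix built from the loadings, and allow some series to lie outside every cluster. For $p$ series in $d\asymp p^\delta$ clusters, they prove consistency when $d^2=o(n)$, $d$ is known, and the population $K$-means problem has the right solution. Bunea \emph{et al.} (2020) find the minimax order of separation in block covariance models. All these results rest on second moments. They leave open how many clusters $n$ observations can resolve, and what error is unavoidable beyond that number.

Two other lines of work bear on this question. Khaleghi \emph{et al.} (2016) and Ryabko (2017) cluster stationary ergodic series without a model, by distribution and by independence respectively. For unrestricted ergodic laws their offline results take the set of series as fixed and the number of clusters as known. Information theory supplies sharp thresholds. The closest work is Misra and Weissman (2013) and Misra (2014), where clustering is treated as decoding with an unknown codebook over an unknown discrete memoryless channel; see also Raman and Varshney (2017). Romanov \emph{et al.} (2022) show that channel capacity governs the learning of Gaussian mixtures with random centres, and Shirani \emph{et al.} (2019) obtain a mutual information threshold for matching two databases. A multivariate mutual information which originates in Csisz\'ar and Narayan (2004) is used for clustering by Misra (2014) and Chan \emph{et al.} (2016). Wang and Hu (2026) relate it to the thresholds for matching several databases.

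This paper answers the question for a nonparametric factor model. Let $I$ be the information rate between a series and its cluster-specific factor, given the common factors. It is random, since different series have different loadings. Let $\pi_0$ be the proportion of unclustered series. When the cluster-specific factors are pervasive and $P(I=R)=0$, we prove that
\begin{equation}\label{main}
\text{optimal misclassification rate}\ \longrightarrow\ (1-\pi_0)\,P(I<R),
\qquad R=\lim\frac{\log d}{n}.
\end{equation}
This holds however slowly or quickly the cluster sizes diverge. We go beyond the work above in four respects: (i) the error is found on both sides of the threshold; (ii) the series may have arbitrary stationary dynamics and may be confounded by unobserved common factors of any dimension and strength; (iii) the limit is approached in polynomial time without knowledge of the law, of $d$, or of which series are unclustered; and (iv) the algorithm has an explicit error bound for every law, pervasive or not, which cannot be improved uniformly over diverging cluster sizes.

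Section 2 states the model and Section 3 the algorithm. Section 4 introduces the information rates, and Section 5 contains the main results. Two illustrations are given in Section 6, and the limitations are discussed in Section 7. All proofs are in the supplementary material at the end.

We write $[N]=\{1,\dots,N\}$. The \emph{frequency} of $G\subset\mathbb N$ is $\lim_N|G\cap[N]|/N$. A process without a time index stands for its whole two-sided path. Logarithms are natural, and $\KL$ denotes relative entropy.

\section{Models}

We observe real numbers $y_{i,t}$ for $i\in[p]$ and $t\in[n]$. Series $i$ has a latent label $g_i\in\{0,1,\dots,d\}$, where $0$ means that it is unclustered. The common factor $x=(x_t)$ and the cluster-specific factors $z_j=(z_{j,t})$ are unobserved, and take values in arbitrary standard Borel spaces.

\begin{assu}\label{A1}
The labels are i.i.d.\ and independent of the factors, with $P(g_i=j)=\pi_j$. Here $\pi_0\in[0,1)$ is fixed, and $1/(\kappa d)\le\pi_j\le\kappa/d$ for $j\ge1$ and a constant $\kappa\ge1$. As $n\to\infty$,
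\[
d\to\infty,\qquad p/d\to\infty,\qquad n^{-1}\log d\to R\in[0,\infty).
\]
\end{assu}

\begin{assu}\label{A2}
The process $x$ is stationary and ergodic. Given $x$, the $z_j$ are i.i.d. Given all the factors and labels, the $y_i$ are independent, with law $P_1(\cdot\mid x,z_{g_i})$ if $g_i\ge1$ and $P_0(\cdot\mid x)$ if $g_i=0$. All these conditional laws commute with the time shift. Neither they nor the law of $x$ depend on $n,p,d$.
\end{assu}

A \emph{generic cluster} $(x,z,Y_1,Y_2,\dots)$ is a cluster with infinitely many members.

\begin{assu}\label{A3}
For some probability measure $\mu$ on $\mathbb R$,
\[
E\,\KL\big({\rm law}(Y_{1,1},\dots,Y_{1,n}\mid x,z)\,\|\,\mu^n\big)=O(n).
\]
\end{assu}

\begin{rmk}
(i) Assumption \ref{A2} allows $y_{i,t}$ to be any measurable function of a random loading $\theta_i$ and of all leads and lags of $x$, $z_{g_i}$ and an idiosyncratic process. The $z_j$ may depend on $x$. Ergodicity is not required of $z_j$ or $y_i$, so each cluster and each series may have its own random parameters. In essence the assumption only says that the clusters are exchangeable, and so are the members of each cluster; the factors then arise from de Finetti's theorem (Austin and Panchenko 2014). Barigozzi and Hallin (2024) discuss exchangeability in factor models.

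(ii) Assumption \ref{A3} always holds for data with finitely many values. For continuous data it asks for a nondegenerate idiosyncratic component.
\end{rmk}

The misclassification rate of an estimator $\wh g$ with values in $\{0,1,2,\dots\}$ is
\[
\cL(\wh g)=\min_\sigma\ p^{-1}\big|\{i:\sigma(\wh g_i)\ne g_i\}\big|,
\]
where $\sigma$ ranges over the bijections of $\{0,1,2,\dots\}$ which fix $0$. Put $\cL_n^*=\inf E\cL(\wh g)$, the infimum being over all estimators, including those which know the law and $d$.

\section{A clustering algorithm}

The algorithm has two tuning constants: a power of two $K$, and an integer $k$. Put $b=K^5$.

\begin{description}
\item[Step 1] (Quantization.) Put the series in a uniformly random order, and replace $y_{i,t}$ by the symbol $\bar y_{i,t}=\lfloor K/(1+e^{-y_{i,t}})\rfloor\in\{0,\dots,K-1\}$.

\item[Step 2] (Code lengths.) A \emph{proxy} is a $k(k+1)\times n$ array $w$ of symbols. For $B\subset[p]$ and $k<t\le n-k$, the \emph{context} at time $t$ is $(\bar y_{B,t-k},\dots,\bar y_{B,t-1};w_{t-k},\dots,w_{t+k})$. Suppose that it has occurred at $c_t$ earlier times, and that at $c_t'$ of them $\bar y_B$ took the value $\bar y_{B,t}$. Put
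\[
L(B\mid w)=2k|B|\log K+\sum_{k<t\le n-k}\log\frac{c_t+K^{|B|}}{c_t'+1}.
\]

\item[Step 3] (Partitioning a subsample $V$.) The cost of a partition $\cP$ of $V\subset[p]$ is
\[
{\rm cost}(\cP,w)=\sum_{B\in\cP}\{L(B\mid w)+(|B|-1)\lambda\},\qquad\lambda=\log|V|+n/K .
\]
A \emph{move} takes some blocks of total size at most $b$ and repartitions their union. For each proxy whose rows are among $\bar y_1,\dots,\bar y_p$, start from the singletons, and make moves which lower the cost by at least 1 until none remains. Let $M(V)$ be the least final cost over these proxies, and $\cP(V)$ the corresponding partition. Let $M_0(V)$ be the least initial cost. Choices among moves and among ties are made uniformly at random.

\item[Step 4] (Size of the subsample.) Let $N_0$ be the smallest power of two in $[k^3,p/K^3]$ for which $M_0([N_0])-M([N_0])\ge nN_0/K$. Put $\wh N=K^3N_0$. If there is no such $N_0$, label every series $0$ and stop.

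\item[Step 5] (Labelling.) For $i>\wh N$, compute $\cP([\wh N]\cup\{i\})$. Put $\wh g_i=0$ if $i$ is alone in its block, and otherwise let $\wh g_i$ be the smallest index in that block. Put $\wh g_i=0$ for $i\le\wh N$.
\end{description}

\begin{rmk}
(i) Costs are nonnegative and start at $O(n|V|)$. Hence the running time is polynomial in $n$ and $p$ for fixed $K,k$.

(ii) Step 2 is Laplace's predictive code, and Step 3 follows the minimum description length principle (Barron \emph{et al.} 1998). The proxy stands in for the common factors, which are never estimated. It has too few rows to explain more than a vanishing fraction of the clusters.

(iii) Step 4 finds a subsample with a large but bounded number of series per cluster. This keeps the number of candidate blocks small enough for the penalty $\lambda$ to exclude chance dependence.
\end{rmk}

\section{Asymptotic properties on information rates}

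Consider a generic cluster. Let $f$ denote conditional densities of the first $n$ observations, with respect to powers of $\mu$. For finite $A\subset\mathbb N$, put
\begin{equation}\label{rates}
h(A)=-\lim_n\frac1n\log f(Y_A\mid x),\qquad
I_i=\lim_n\frac1n\log\frac{f(Y_i\mid x,z)}{f(Y_i\mid x)},\qquad I=I_1 .
\end{equation}
Write $I(i;A)=h(\{i\})+h(A)-h(A\cup\{i\})$ for $i\notin A$. For $|A|\ge2$, put
\[
J(A)=\min_{\Pi}\frac{\sum_{B\in\Pi}h(B)-h(A)}{|\Pi|-1},
\]
where $\Pi$ ranges over the partitions of $A$ with at least two blocks. Call $A$ \emph{tight} if $J(A)>R$. Two distinct members belong to the same \emph{$R$-component} if some tight set contains both. This is the info-clustering of Chan \emph{et al.} (2016), applied to an infinite cluster and to random conditional rates.

The cluster-specific factor is \emph{pervasive} if, almost surely,
\[
\sup\{I(i;A):A\subset G\text{ finite}\}=I_i
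\]
for every $i$ and every $G\not\ni i$ of positive frequency. That is, any positive fraction of the cluster is as informative as the factor itself.

\begin{theorem}\label{T1}
Let Assumptions \ref{A2} and \ref{A3} hold.
\begin{enumerate}
\item[(i)] The limits in (\ref{rates}) exist in $L^1$. The $R$-components form an exchangeable partition of $\mathbb N$. Let $\rho(R)$ be their largest frequency, and put
\[
\cE(R)=1-E\rho(R).
\]
\item[(ii)] $\cE(R)\ge P(I\le R)$, with equality if the factor is pervasive.
\item[(iii)] The factor is pervasive if the generic cluster is ergodic. It is also pervasive if there is a time-invariant random element $\theta$ such that, conditionally on almost every value of $\theta$, the generic cluster is ergodic and $z$ is a.s.\ a function of $(x,Y_G)$ for each $G$ of positive frequency.
\end{enumerate}
\end{theorem}

\section{Asymptotic properties on clustering}

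Let $\wh g^{K,k}$ be the output of the algorithm.

\begin{theorem}\label{T2}
Let Assumptions \ref{A1}--\ref{A3} hold and $\cE(R)<1$. Then
\[
\limsup_{K\to\infty}\ \limsup_{k\to\infty}\ \limsup_{n\to\infty}\ E\cL(\wh g^{K,k})\le(1-\pi_0)\,\cE(R).
\]
\end{theorem}

When $\cE(R)=1$, the same bound is attained by labelling every series $0$.

\begin{theorem}\label{T3}
Let Assumptions \ref{A1}--\ref{A3} hold.
\begin{enumerate}
\item[(i)] $\liminf_n\cL_n^*\ge(1-\pi_0)P(I<R)$. This remains true if the estimator is given $x,z_1,\dots,z_d$.
\item[(ii)] Let $R>0$, and take $p=md$ with a fixed integer $m$ in place of $p/d\to\infty$. Then
\[
\liminf_{m\to\infty}\ \liminf_{n\to\infty}\ \cL_n^*\ge(1-\pi_0)\lim_{R'\uparrow R}\cE(R').
\]
\end{enumerate}
\end{theorem}

Theorems \ref{T1}--\ref{T3} give our main result; part (ii) also uses a diagonal argument.

\begin{theorem}\label{T4}
Let Assumptions \ref{A1}--\ref{A3} hold.
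\begin{enumerate}
\item[(i)] Let the factor be pervasive. If $P(I=R)=0$, then $\cL_n^*\to(1-\pi_0)P(I<R)$. With $C_*={\rm ess\,inf}\,I$, consistent clustering is possible if $R<C_*$ and impossible if $R>C_*$.
\item[(ii)] For an arbitrary law, let $R>0$ be a continuity point of the nondecreasing function $\cE$. If $p/d\to\infty$ sufficiently slowly, then $\cL_n^*\to(1-\pi_0)\cE(R)$.
\end{enumerate}
\end{theorem}

\begin{rmk}
For clusters of size $p^{1-\delta}$ and $C_*>0$, the threshold in (i) is $n=\delta\log p/C_*$. If the generic cluster is ergodic, then $I$ is constant and the error jumps from $0$ to $1-\pi_0$ at this threshold. The case $R=0$ covers the usual regime $n\gg\log p$. There consistency holds for every pervasive law with $I>0$ a.s.
\end{rmk}

The algorithm also tolerates sparse dependence among the idiosyncratic components, as in an approximate factor model, and contamination.

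\begin{theorem}\label{T5}
In Assumption \ref{A2}, require the conditional independence of the $y_i$ only for sets of pairwise non-adjacent vertices of some graph on $[p]$ with maximum degree $o(p/d)$. Allow also $o(p)$ series to be altered arbitrarily before Step 1. Then Theorem \ref{T2} still holds, with $\cE$ defined from the same laws.
\end{theorem}

\section{Illustrations}

\subsection{The linear model}

Consider the model of Zhang \emph{et al.} (2024) with random loadings,
\[
y_{i,t}=a_i^\top x_t+b_i^\top z_{g_i,t}+\varepsilon_{i,t},
\]
where the middle term is absent if $g_i=0$. Let $z_j=\Phi(x)+u_j$, where $\Phi$ is any map commuting with the shift. The $u_j$ are i.i.d.\ stationary Gaussian processes, independent of $x$, with spectral density matrix $s_u$. The triples $(a_i,b_i,s_i)$ are i.i.d.\ and independent of the factors and labels. Given these triples, the $\varepsilon_i$ are centred Gaussian processes with spectral densities $s_i$, independent of each other and of the factors and labels. The ergodic process $x$ need not be Gaussian.

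\begin{theorem}\label{T6}
Suppose that $EY_{1,0}^2<\infty$, $E\int_{-\pi}^\pi|\log s_1|<\infty$, and $P(v^\top b_1=0)=0$ for every $v\ne0$. Then Assumptions \ref{A2} and \ref{A3} hold, the factor is pervasive, and Theorem \ref{T4}(i) applies with
\[
I=\frac1{4\pi}\int_{-\pi}^{\pi}\log\Big\{1+\frac{b_1^\top s_u(\omega)b_1}{s_1(\omega)}\Big\}\,d\omega .
\]
\end{theorem}

Thus neither the number nor the strength of the common factors affects the limit.

\subsection{A factor which is not pervasive}

Let there be no common factor. Let $z_j$ consist of two independent sequences of fair bits and their sum modulo 2. Each member copies one of the three sequences, chosen uniformly at random. Then $I=\log2$. Copies of one sequence have $J=\log2$. A set containing different sequences has $J\le\frac12\log2$, with equality for one copy of each. Hence $\cE(R)=0$ for $R<\frac12\log2$, and $\cE(R)=2/3$ for $\frac12\log2\le R<\log2$.

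In the first range the algorithm recovers the clusters, although the three sequences are pairwise independent. Inside the second range, for slowly growing clusters, every method misclassifies two thirds of the clustered series. An observer who knew the factors would make almost no errors there. So pervasiveness cannot be dropped from (\ref{main}).

\section{Miscellaneous comments}

\noindent{\bf Rates and computation}. We obtain limits but no rates of convergence. How large $K$ and $k$ must be depends on the law, and the degree of the polynomial running time grows with them. The algorithm establishes what is attainable; it is not a practical substitute for the eigenanalysis of Zhang \emph{et al.} (2024).

\noindent{\bf Dependence between clusters}. Zhang \emph{et al.} (2024) allow correlation between different $z_j$ beyond that induced by $x$, and more general cross-correlation of the errors than Theorem \ref{T5} does. Our results do not cover these features.

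\noindent{\bf Cluster sizes}. We have taken all clusters to be of the same order of size. For factors which are not pervasive and clusters which grow quickly, we only show that the limiting error lies between $(1-\pi_0)P(I<R)$ and $(1-\pi_0)\cE(R)$.

\section*{Supplementary Material}

We use one elementary fact repeatedly. If $U$ has conditional density $f$, and $f'$ is any other conditional density given the same variables, then $E\{f'(U)/f(U)\}\le1$. Hence
\begin{equation}\label{basic}
P\{\log f'(U)-\log f(U)>t\}\le e^{-t},\qquad E\{\log f'(U)-\log f(U)\}^+\le1 .
\end{equation}
We also use the theorem of Kingman (1978). In an exchangeable partition of $\mathbb N$, every block is a singleton or has positive frequency. Given the ranked frequencies, the elements fall independently into the blocks with those probabilities, and are singletons otherwise.

\subsection*{S.1\quad Proof of Theorem \ref{T1}}

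\begin{lemma}\label{L1}
Let $(u,v)$ be stationary with $u_t\in\mathbb R^s$, and let $\bar u$ be the quantization of $u$.
\begin{enumerate}
\item[(a)] $-n^{-1}\log P(\bar u_1,\dots,\bar u_n\mid v)$ converges in $L^1$ to a shift-invariant limit $H_K(u\mid v)\in[0,s\log K]$. Its mean is the entropy of $\bar u_0$ given $(\bar u_t)_{t<0}$ and $v$.
\item[(b)] Suppose that $a_n(u\mid v)=E\,\KL({\rm law}(u_1,\dots,u_n\mid v)\|\mu^{sn})=O(n)$. Then the variables $-n^{-1}\log f(u\mid v)$ converge in $L^1$ to a shift-invariant $h(u\mid v)$ with mean $-\sup_na_n/n$. Moreover $H_K(u\mid v)+D_K(u)\to h(u\mid v)$ in $L^1$ as $K\to\infty$, for some $D_K(u)$ which is additive over the $s$ coordinates.
\item[(c)] In case (b), $h(u\mid v,\theta)=h(u\mid v)$ for every time-invariant $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
These are versions of the Shannon--McMillan theorem. Put $\phi_l=-\log P(\bar u_0\mid\bar u_{-l},\dots,\bar u_{-1},v)$. It converges a.s.\ by the martingale theorem, and in $L^1$ because $P(\phi_l>t)\le K^se^{-t}$. The chain rule and the mean ergodic theorem give (a).

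Let $f^K$ be the probability in (a) divided by the $\mu^{sn}$-measure of the quantization cell. This is a conditional density. By (a) and the ergodic theorem, $-n^{-1}\log f^K\to H_K+D_K$ in $L^1$, with $D_K$ additive. Put $a_n^K=E\log f^K$. Relative entropy with respect to a product measure is superadditive, so $a_n/n$ and $a_n^K/n$ converge to their suprema. The quantizers are nested and generate the Borel sets, so $a_n^K\uparrow a_n$. Interchanging suprema gives $\lim_K\lim_n(a_n-a_n^K)/n=0$. By (\ref{basic}), $E|\log f-\log f^K|\le a_n-a_n^K+2$. This proves (b).

Conditioning on a time-invariant variable with $q$ values raises $a_n$ by at most $\log q$, and so leaves $\sup_na_n/n$ unchanged. Approximating $\theta$ by such variables and interchanging suprema, we find that the two rates in (c) exist and have the same mean. By (\ref{basic}) they are ordered a.s., so they are equal.
\end{proof}

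By convexity and conditional independence, $a_n(Y_A\mid x)\le|A|\,a_n(Y_1\mid x,z)=O(n)$. So the limits (\ref{rates}) exist. Put $H_K(A)=H_K(Y_A\mid x)$, and define $J_K$ from $H_K$ as $J$ is defined from $h$. For a partition $\Pi$, put $F_r(\Pi)=\sum_{A\in\Pi}\{h(A)+(|A|-1)r\}$.

\begin{lemma}\label{L2}
Almost surely $0\le I(i;A)\le I_i$, $I(i;A)$ increases with $A$, and $J_K(A)\le J(A)$. Also $J_K(A)\to J(A)$ in $L^1$. If a set $S$ is divided among $s\ge2$ blocks of $\Pi$, merging those blocks lowers $F_r$ by at least $(s-1)\{J(S)-r\}$. The last statement also holds with $H_K,J_K$ in place of $h,J$.
\end{lemma}

\begin{proof}
For disjoint sets $A_1,\dots,A_s$, the quantity $T=\sum_ah(A_a)-h(\cup_aA_a)$ is the limit of $n^{-1}$ times the log-likelihood ratio of their joint law to the product of their laws, given $x$. Let $\Lambda'$ be the corresponding log-likelihood ratio of any statistic. Then $e^{\Lambda'}$ times the product density is a density. So by (\ref{basic}), $T$ does not increase when the $A_a$ are replaced by subsets, or when the data are quantized. The same argument applies to $H_K$. This gives the monotonicity statements, and the merging bound follows on replacing each block by its intersection with $S$. Applying (\ref{basic}) to $f(Y_i\mid x,z)$ and $f(Y_i\mid x,Y_{A,1},\dots,Y_{A,n})$ gives $I(i;A)\le I_i$. Finally $J_K\to J$ by Lemma \ref{L1}(b), since $D_K$ cancels.
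\end{proof}

\noindent{\bf Part (i).} The combinatorial argument here is known (Narayanan 1991, Chan \emph{et al.} 2016). A set is tight if and only if its one-block partition is the unique minimizer of $F_R$. By Lemma \ref{L2}, no minimizer divides a tight subset. Hence the union of two intersecting tight sets is tight. So the components form a partition, and every finite subset of a non-singleton component lies in a tight set. Since $h(A)$ is a fixed symmetric function of $(x,Y_A)$, the partition is exchangeable.

\medskip\noindent{\bf Part (ii).} If $i\in A$, then $J(A)\le I(i;A\setminus\{i\})\le I_i$. So members with $I_i\le R$ are singletons, which gives the inequality. Now let the factor be pervasive. It suffices to show that $\{i:I_i>R\}$ is one component whenever it is not empty.

Fix a rational $\eta>0$ and put $G=\{i:I_i>R+\eta\}$. By exchangeability $G$ is empty or has positive frequency. Put $\xi_i=1\{i\in G\}\{I_i-I(i;G\cap[i-1])\}$. It has the same law as $1\{1\in G\}\{I_1-I(1;G\cap\{2,\dots,i\})\}$, which tends to 0 a.s.\ and is dominated by $I_1$. So $E\xi_i\to0$. For $A=G\cap[N]$,
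\[
\sum_{i\in A}h(\{i\})-h(A)=\sum_{i\in A}I(i;A\cap[i-1])\ge|A|(R+\eta)-o_p(N).
\]
Thus, a.s.\ on $\{G\ne\emptyset\}$, there is a finite set whose partition into singletons does not minimize $F_R$. A minimizer with the largest number of blocks then has a tight block. So there is a component $U$ of positive frequency.

Suppose that $I_i>R$ and $i\notin U$. By pervasiveness and part (i), there is a tight $A\subset U$ with $I(i;A)>R$. A minimizer on $A\cup\{i\}$ keeps $A$ together, and one block is strictly better than $\{A,\{i\}\}$. So $A\cup\{i\}$ is tight, a contradiction.

\medskip\noindent{\bf Part (iii).} In the second case we work conditionally on $\theta$. By Lemma \ref{L1}(c) this does not change the rates, and $a_n=O(n)$ persists for almost every $\theta$ by superadditivity and Fatou's lemma. In both cases the rates are now constants.

Fix $G\not\ni i$ of positive frequency. Then $a_s(Y_i\mid x,Y_G)\ge a_s(Y_i\mid x,z)$ for each $s$. In the second case this is because $(x,Y_G)$ determines $z$. In the first case it is because $Y_G$ determines $P_1(\cdot\mid x,z)$, by the law of large numbers. Cut the time axis into intervals of length $s$. Superadditivity and convexity of relative entropy give, for every $l$,
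\[
h(A)-h(A\cup\{i\})\ge s^{-1}E\,\KL\big({\rm law}(Y_{i,1},\dots,Y_{i,s}\mid x,Y_{A,1-l},\dots,Y_{A,s+l})\,\|\,\mu^s\big).
\]
As $l\to\infty$ and $A\uparrow G$, the right side increases to $a_s(Y_i\mid x,Y_G)/s$. Letting $s\to\infty$ gives $\sup_AI(i;A)\ge h(\{i\})-h(Y_i\mid x,z)=I_i$. \qed

\subsection*{S.2\quad Proof of Theorem \ref{T2}}

Throughout, $K$ is large, $k$ is large given $K$, and $n$ is large given both. Put $\gamma=e^{-K}$ and $N^*=2K^4d$. Call a random variable $\xi\ge0$ \emph{negligible} if, for every $a$,
\[
\lim_KK^a\limsup_k\limsup_nE\min(\xi,1)=0.
\]
Sums of negligible variables, and their multiples by powers of $K$, are negligible.

The \emph{groups} of $V\subset[p]$ are its nonempty intersections with the clusters, together with its unclustered series taken singly. Given $x$ and the labels, the groups are independent. Hence $\ell(B)=-\log P(\bar y_B\mid x,\text{labels})$ is additive over the groups of $B$. For $A$ within one group, write $H(A)=H_K(y_A\mid x)$.

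Two standard properties of Laplace's code will be used. First, $e^{-L(B\mid w)}$ is a probability mass function of $\bar y_B$ for each fixed $w$. Second, $L(B\mid w)$ exceeds the negative log-likelihood under any fixed transition kernel from contexts to symbols by at most $O(\log n)$, uniformly in the data. In particular $L(\{i\}\mid w)\le n\log K+O(\log n)$.

\medskip\noindent{\bf An ideal proxy.} Call the series $N^*+1,\dots,N^*+d$ the \emph{reserve}. With probability tending to 1, at least $cd$ clusters have $k$ or more members in the reserve, where $c=c(k)>0$. Choose $k$ of these clusters at random, and $k$ reserve members of each. Add $k$ random unclustered reserve series, or repeat rows if $\pi_0=0$. This defines a proxy $w^*$, which is among those tried in Step 3.

\begin{lemma}\label{L3}
Let $A$ be a set of fixed size in a cluster not used by $w^*$, or one unclustered series outside the reserve. Then $\lim_k\limsup_nn^{-1}E|L(A\mid w^*)-\ell(A)|=0$.
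\end{lemma}

\begin{proof}
Given $x$ and the labels, $\bar y_A$ is independent of $w^*$. So $E(\ell-L)^+\le1$ by (\ref{basic}), and it suffices to compare the means. By the second property of the code, $\limsup_nEL/n$ is at most the entropy of $\bar y_{A,0}$ given its context. As $k\to\infty$, this decreases to its entropy given its own past and an infinite array of quantized series of the kind used in $w^*$. By the law of large numbers, the conditional law of $\bar y_A$ given $x$ is a function of that array. It is therefore also the conditional law given the array. So the limit is $\lim_nE\ell/n$, by Lemma \ref{L1}(a).
\end{proof}

\noindent{\bf The partition of a subsample.} Let $V$ be a fixed set of $N$ series outside the reserve, with $Kd\le N\le N^*+1$. Put $r=\lambda/n$, so that $r\to R+1/K$. Consider sets $B\subset V$ with $|B|\le b$ which meet only groups of size at most $b$. If $B$ meets $s$ groups, call it \emph{spurious} for $w$ when
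\[
L(B\mid w)<\ell(B)-(s-1)\log N-\gamma n .
\]

\begin{lemma}\label{L4}
With probability tending to 1 as $n\to\infty$, for every proxy $w$ one can delete at most $b\gamma N$ groups, each of size at most $b$, so that no spurious set remains.
\end{lemma}

\begin{proof}
Condition on $x$ and the labels, and fix the array $w$. By (\ref{basic}), the expected number of spurious sets is at most
\[
\sum_{s\ge1}\frac{(2^bN)^s}{s!}N^{1-s}e^{-\gamma n}\le Ne^{2^b-\gamma n}=:\Lambda .
\]
Sets meeting disjoint collections of groups are spurious independently. So the probability that there are $v=\lceil\gamma N\rceil$ spurious sets of this disjoint kind is at most $(e\Lambda/v)^v\le e^{-\gamma^2nN/2}$. There are $K^{k(k+1)n}$ arrays $w$, and $N\to\infty$, so a union bound applies. Now delete the groups met by a maximal disjoint family.
\end{proof}

Call a group $C$ \emph{regular} if $|C|\le b$, and both $\ell(A)$ and $L(A\mid w^*)$ lie within $\gamma n$ of $nH(A)$ for every $A\subset C$. The number of other series in the group of a given series is binomial with mean at most $2\kappa K^4$. It reaches $b=K^5$ with probability at most $(2e\kappa/K)^b$. The group comes from a cluster used by $w^*$ with probability $o(1)$. By Lemmas \ref{L1}(a) and \ref{L3}, the fraction of series in irregular groups is therefore negligible.

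Given $w$, call a series \emph{bad} if its group is irregular or is deleted in Lemma \ref{L4}. For all $w$ simultaneously, there are at most $\beta N$ bad series, with $\beta$ negligible. Given also a partition $\cP$ with blocks of size at most $b$, call a group \emph{clean} if no block meeting it contains a bad series. At most $b^2\beta N$ series lie outside the clean groups.

Put $F(A)=H(A)+(|A|-1)r\ge0$. Let $F(\cP|_C)$ be the sum of $F$ over the partition which $\cP$ induces on $C$. Let $\OPT(C)\le|C|\log K$ be the minimum of this sum over all partitions of $C$, and put $\OPT=\sum_C\OPT(C)$. Call $C$ \emph{resolved} if it is a union of blocks of $\cP(V)$ and $F(\cP(V)|_C)<\OPT(C)+1/(2K)$.

\begin{lemma}\label{L5}
The fraction of $V$ lying in unresolved groups is negligible. Moreover, for a negligible $\xi$,
\begin{equation}\label{gain}
M_0(V)-M(V)\ge n\Big\{\sum_{i\in V}H(\{i\})-\OPT-\xi N\Big\}.
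\end{equation}
\end{lemma}

\begin{proof}
Let a block $B$ contain no bad series and meet the groups in $A_1,\dots,A_s$. It is not spurious, and $|B|-1=\sum_a(|A_a|-1)+s-1$. Hence
\begin{equation}\label{block}
L(B\mid w)+(|B|-1)\lambda\ge n\Big\{\sum_aF(A_a)+\frac{s-1}K-(s+1)\gamma\Big\}.
\end{equation}
Let $Q$ be the number of such blocks with $s\ge2$. The blocks containing bad series have nonnegative cost, so
\begin{equation}\label{low}
n^{-1}{\rm cost}(\cP,w)\ge\sum_{C\ \rm clean}F(\cP|_C)+Q/K-2\gamma N .
\end{equation}

Next take $w=w^*$ and the partition at which its search stops. A subset $A$ of a regular group costs at most $nF(A)+\gamma n$. By (\ref{block}), splitting a block counted by $Q$ into $A_1,\dots,A_s$ would save at least $n\{(s-1)/K-(2s+1)\gamma\}\ge1$. So $Q=0$, and each clean group $C$ is a union of blocks. Repartitioning $C$ is a move, so these blocks cost at most $n\,\OPT(C)+|C|\gamma n+1$. Any other block $B$ can be split into singletons, and so costs at most $2n|B|\log K$. Therefore
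\begin{equation}\label{up}
n^{-1}M(V)\le\OPT+2\gamma N+2b^2\beta N\log K .
\end{equation}

Applying (\ref{low}) to the singleton partition and subtracting (\ref{up}) gives (\ref{gain}). Applying (\ref{low}) to $\cP(V)$ and its proxy gives
\[
\sum_{C\ \rm clean}\{F(\cP(V)|_C)-\OPT(C)\}+Q/K\le(4\gamma+3b^2\beta\log K)N .
\]
The summands are nonnegative. A clean group is unresolved only if its summand is at least $1/(2K)$, or if it meets one of the $Q$ blocks. Blocks and clean groups have at most $b$ members, so the first claim follows.
\end{proof}

In a resolved group, no split and no merger lowers $F$ by as much as $1/(2K)$. Since $r\to R+1/K$, the definition of $J_K$ and Lemma \ref{L2} give
\begin{equation}\label{resolved}
\begin{gathered}
\text{every non-singleton block $A$ has }J(A)\ge J_K(A)>R,\\
\text{and every subset $S$ with }J_K(S)>R+2/K\text{ lies in one block.}
\end{gathered}
\end{equation}

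\noindent{\bf The size of the subsample.}

\begin{lemma}\label{L6}
$\lim_K\liminf_k\liminf_nP(Kd<\wh N<N^*)=1$.
\end{lemma}

\begin{proof}
We first show that Step 4 does not stop at any $N\le d/K^2$. There are at most $\binom NuN^u$ partitions of $[N]$ with $N-u$ blocks. So the sum of $e^{-{\rm cost}(\cP,w)}$ over all partitions, all arrays $w$ and all values of $\bar y_{[N]}$ is at most $2^NK^{k(k+1)n}$. Fix $U\subset[N]$, and condition on $x$ and the labels. If $M([N])<\ell(U)-\gamma nN$, then the observed value of $\bar y_U$ has probability at most $e^{-\gamma nN}$ times one of the terms of that sum. Different values use different terms. Summing over $U$ and over $N\ge k^3$, we find that with probability tending to 1,
\begin{equation}\label{kraft}
M([N])\ge\ell(U)-\gamma nN\qquad\text{for all }k^3\le N\le N^*\text{ and all }U\subset[N].
\end{equation}

Call $i\le N^*$ \emph{atypical} if $L(\{i\}\mid w^*)>\ell(\{i\})+\gamma n$. These events are exchangeable, and their probability vanishes as $n\to\infty$ and then $k\to\infty$, by Lemma \ref{L3}. By the maximal inequality for reverse martingales, we may assume that every $[N]$ with $N\le N^*$ contains at most $\gamma N$ atypical series. Let $\nu_N$ be the fraction of $[N]$ lying in groups of size at least 2. Apply (\ref{kraft}) to the set of typical series which are alone in their groups, and bound $M_0$ by using $w^*$. This gives
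\[
\{M_0([N])-M([N])\}/(nN)\le2\gamma+2(\gamma+\nu_N)\log K .
\]
Now $E\nu_N\le\kappa N/d$, and these bounds sum to at most $2\kappa/K^2$ over the powers of two $N\le d/K^2$. So the right side is below $1/K$ for all those $N$, except with probability $O(K^{-1}\log K)$.

Now let $N$ be the power of two in $[Kd,2Kd)$. Since $\cE(R)<1$, there are $s$ and $\eta>0$ with $P\{J([s])>R+3\eta\}>2\eta$. Hence $P\{J_K([s])>r+\eta\}>\eta$ for large $K$ and $n$. Divide the members of each cluster in $[N]$ into $s$-tuples, discarding the remainders. With probability tending to 1 there are at least $(1-\pi_0)N/(2s)$ tuples. Each tuple with $J_K>r+\eta$ contributes at least $\eta$ to $\sum_iH(\{i\})-\OPT$.

The rates are shift-invariant and $x$ is ergodic, so their conditional law given $x$ is nonrandom. The rates of different clusters are therefore independent. The squared group sizes sum to $O_p(d)$. By Chebyshev's inequality,
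\[
\sum_{i\le N}H(\{i\})-\OPT\ge\eta^2(1-\pi_0)N/(4s)
\]
with probability tending to 1. The constant does not depend on $K$, so by (\ref{gain}) this $N$ satisfies the condition of Step 4. Thus $d/K^2<N_0<2Kd$.
\end{proof}

\noindent{\bf The labels.} List the members of cluster $j$ in $[N^*]$ in order, and continue the list with infinitely many fresh members. This is a generic cluster. If $\rho(R)>0$ for it, choose at random one of its components of largest frequency, and let $\alpha_j$ be the first member of that component. Take a bijection $\sigma$ with $\sigma(0)=0$, and with $\sigma(\alpha_j)=j$ whenever $\alpha_j\in[N^*]$.

Fix $i>N^*+d$; the other indices number $o(p)$. For each of the $O(\log K)$ powers of two $N\in(Kd,N^*)$, the series of $V=[N]\cup\{i\}$ are exchangeable, and Step 3 treats them symmetrically. So the probability that the group of $i$ is unresolved equals the expected fraction in Lemma \ref{L5}. By Lemma \ref{L6} and a union bound, the group of $i$ in $[\wh N]\cup\{i\}$ is resolved with probability tending to 1 in the iterated limit. If $g_i=0$, this gives $\wh g_i=0$.

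If $g_i=j\ge1$, put $i$ at the head of the list of cluster $j$, which is again a generic cluster. Almost surely this merges no components of the other members, since two given members have the same probability of being together with or without $i$. By Kingman's theorem, $i$ lies in the chosen component with probability $E\rho(R)$. On that event some tight set $S$ contains $i$ and $\alpha_j$. Outside an event whose probability vanishes as $K\to\infty$, we can take $S$ among the first $\sqrt K$ members of the list and with $J_K(S)>R+2/K$, and those members lie in $[Kd]\cup\{i\}$. By (\ref{resolved}), the block of $i$ then contains $\alpha_j$ and lies within the chosen component. So $\wh g_i=\alpha_j$. Altogether $P\{\sigma(\wh g_i)\ne g_i\}\le(1-\pi_0)\cE(R)+o(1)$ in the iterated limit. \qed

\subsection*{S.3\quad Proof of Theorem \ref{T3}}

In both parts we reveal $x$ and the set of clustered series to the estimator.

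\medskip\noindent{\bf Part (i).} Reveal also the $z_j$. Put $\pi_j'=\pi_j/(1-\pi_0)\le\kappa'/d$ and $\bar f=\sum_j\pi'_jf(\cdot\mid x,z_j)$. Fix $\epsilon>0$. For clustered $i$, call $(i,j)$ \emph{faint} if $f(y_i\mid x,z_j)\le de^{-\epsilon n}\bar f(y_i)$. Given all the data, the labels are independent, and $g_i=j$ has probability at most $\kappa'e^{-\epsilon n}$ when $(i,j)$ is faint.

Given the factors, $y_i$ has density $\bar f$. So (\ref{basic}) gives $\log\bar f(y_i)\ge\log f(y_i\mid x)-O_p(1)$. Hence the expected number of clustered $i$ with $(i,g_i)$ faint is at least $p(1-\pi_0)P(I<R-\epsilon)-o(p)$.

There are at most $(p+1)^d$ ways to match estimated classes to the labels $1,\dots,d$. The probability that some matching classifies correctly $\eta p$ series with $(i,g_i)$ faint is therefore at most
\[
(p+1)^d\,2^p\,(\kappa'e^{-\epsilon n})^{\eta p}.
\]
This tends to 0 for every $\eta>0$, since $d\log p=d\log d+d\log(p/d)=o(np)$. Let $\eta\to0$ and $\epsilon\to0$.

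\medskip\noindent{\bf Part (ii).} Fix $m$ and $R'<R$, and let $p_j$ be the size of cluster $j$. For any set $B$ of clustered series, let $f(B)$ be the density given $x$ of $|B|$ members of a generic cluster, evaluated at $y_B$. The posterior weight of a labelling is $\prod_i\pi_{g_i}\prod_{j\ge1}f(g^{-1}(j))$. Let $\Gamma$ be the set of labellings with at least $2cd$ unused labels and no cluster larger than $cd$. For a small $c=c(m,\kappa)>0$, we have $P(g\in\Gamma)\to1$.

Let $A_1,\dots,A_s$ partition $B$. Take a labelling in $\Gamma$ for which $B$ is a cluster, and give $A_2,\dots,A_s$ distinct unused labels. This can be done in at least $(cd)^{s-1}$ ways. The original labelling can be recovered from the new one, and the prior weight changes by a factor of at most $\kappa^{2|B|}$. Therefore
\begin{equation}\label{switch}
P(g\in\Gamma,\ B\text{ is a cluster}\mid\text{data})\le\frac{\kappa^{2|B|}f(B)}{(cd)^{s-1}\prod_af(A_a)} .
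\end{equation}

Put $q_{il}=P(g\in\Gamma,\ g_i=g_l\ge1\mid\text{data})$. This is the sum of the left side of (\ref{switch}) over all $B\supset\{i,l\}$. Suppose that $i$ and $l$ belong to the same true cluster $C$. Write $B=B_0\cup B_1\cup\dots\cup B_t$, where $B_0=B\cap C$ and the other pieces are the nonempty intersections with other true clusters. Use (\ref{switch}) with $B_1,\dots,B_t$ and the best partition of $B_0$. Given $g$, $x$ and $y_C$, the other pieces have joint density $\prod_{a\ge1}f(B_a)$. So $f(B)/\prod_{a\ge1}f(B_a)$ has conditional mean at most $f(B_0)$. Summing over the choices of the pieces,
\begin{equation}\label{post}
E(q_{il}\mid g,x,y_C)\le\exp\Big\{\sum_j\frac{(1+\kappa^2)^{p_j}}{cd}\Big\}
\sum_{\{i,l\}\subset B_0\subset C}\ \min_\Pi\frac{\kappa^{2|B_0|}f(B_0)}{(cd)^{|\Pi|-1}\prod_{A\in\Pi}f(A)},
\end{equation}
where $\Pi$ ranges over the partitions of $B_0$. Given $g_i=g_l\ge1$, both $|C|$ and the exponential factor are $O_p(1)$, since the cluster sizes are binomial with bounded means.

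Extend each cluster to a generic one. Call $(i,l)$ a \emph{divided pair} if $i$ and $l$ lie in one cluster but in different $R'$-components. In that case every $B_0$ in (\ref{post}) has $J(B_0)\le R'<R$. So, on this event, the right side of (\ref{post}) tends to 0 in probability, and hence so does $q_{il}$. The expected number of pairs within clusters is $O(p)$. Thus for every $\eta>0$, the expected number of divided pairs with $q_{il}>\eta$ is $o(p)$.

Now take any estimator and an integer $D$. Its classes of size at most $D$ contain at most $Dp$ pairs. Among those with $q_{il}\le\eta$, the expected number for which $g\in\Gamma$ and $g_i=g_l\ge1$ is at most $\eta Dp$. As $\eta$ is arbitrary, these classes contain $o_p(p)$ divided pairs. There are at most $p/D$ larger classes. So, apart from $p/D+o_p(p)$ exceptional clusters, the correctly classified members of each cluster lie in one $R'$-component. Since $E\sum_jp_j^2\le(1+\kappa m)p$, the Cauchy--Schwarz inequality bounds the expected fraction of series in the exceptional clusters by $\{(1+\kappa m)/D\}^{1/2}+o(1)$.

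By Kingman's theorem, for each $\epsilon>0$ there is a constant $C_\epsilon$ with the following property. For every $u$, the largest number of the first $u$ members lying in one $R'$-component has mean at most $\{E\rho(R')+\epsilon\}u+C_\epsilon$. Summing over the clusters and letting $D\to\infty$,
\[
\liminf_n\cL_n^*\ge(1-\pi_0)\{\cE(R')-\epsilon\}-C_\epsilon/m .
\]
Let $m\to\infty$, $\epsilon\to0$ and $R'\uparrow R$. The proof used only $p/d\to m$, so it also covers non-integer ratios, as needed for Theorem \ref{T4}(ii). \qed

\subsection*{S.4\quad Proofs of Theorems \ref{T5} and \ref{T6}}

\noindent{\bf Theorem \ref{T5}.} After the random ordering, let $W=[N^*+d]$. Call a position \emph{spoilt} if its series was altered, or is adjacent to another series in $W$. Each position is spoilt with probability $o(1)$. Define ideal series by undoing the alterations, and by replacing each series which has a neighbour in $W$ with an independent draw from its conditional law. For every $i$, the ideal series in $W\cup\{i\}$ satisfy Assumption \ref{A2}.

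Repeat Section S.2 with $\ell$, $H$, the spurious sets and $\sigma$ defined from the ideal series. Declare spoilt series atypical, and declare groups containing them irregular. This changes the relevant expected fractions by $o(1)$. With probability tending to 1, $w^*$ has no spoilt row, because its rows are chosen at random from a positive fraction of the reserve. For blocks containing bad series, Lemma \ref{L5} used only bounds valid for arbitrary data. The proof of (\ref{kraft}) summed over all values outside $U$, so it holds for every $U$ without spoilt positions.

Finally, unless $i$ is spoilt, the construction coincides with the one based on $W\cup\{i\}$, which is symmetric in $[N]\cup\{i\}$. So the exchangeability argument for the label of $i$ holds up to an error $o(1)$. \qed

\medskip\noindent{\bf Theorem \ref{T6}.} Assumption \ref{A2} is clear. Let $\theta$ collect all the $(a_l,b_l,s_l)$ of a generic cluster. We use Szeg\H{o}'s theorem (Grenander and Szeg\H{o} 1958): for the $n\times n$ covariance matrix $\Sigma_n$ of a spectral density $s$, the quantity $n^{-1}\log\det\Sigma_n$ decreases to $(2\pi)^{-1}\int_{-\pi}^\pi\log(2\pi s)$. With $\mu=N(0,1)$, the two moment conditions then give $a_n(Y_1\mid x,z,\theta)=O(n)$. This implies Assumption \ref{A3}.

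By Lemma \ref{L1}(c), we may compute $I$ given $\theta$. Given $(x,\theta)$, the series $Y_1$ minus its conditional mean is Gaussian with spectral density $b_1^\top s_ub_1+s_1$. Given $(x,z,\theta)$, the spectral density is $s_1$. The quadratic form in each of the two log-densities is $\chi_n^2$. So their difference is $o_p(n)$, and Szeg\H{o}'s theorem gives the formula for $I$.

It remains to verify the second criterion in Theorem \ref{T1}(iii). Gaussian processes with spectral densities are mixing, so the generic cluster is ergodic given $\theta$. Put $\beta_l=b_l/{\rm Var}(\varepsilon_{l,0}\mid\theta)^{1/2}$. Almost surely, the empirical law of the $\beta_l$ converges weakly to a law which gives no mass to any hyperplane through 0. Fix such a $\theta$, a set $G$ of positive frequency and a unit vector $v$. For small $\eta$, the set $\{l:|v^\top\beta_l|\le\eta\}$ has upper frequency below the frequency of $G$. Hence $\sum_{l\in G}(v^\top\beta_l)^2=\infty$. By compactness of the sphere, the smallest eigenvalue of $\sum_{l\in G\cap[N]}\beta_l\beta_l^\top$ diverges. So weighted least squares on $y_{l,t}-a_l^\top x_t$, $l\in G$, recovers $z_t$. \qed

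\section*{References}
\begin{description}
\item Ando, T. and Bai, J. (2017). Clustering huge number of financial time series: a panel data approach with high-dimensional predictors and factor structures. {\sl Journal of the American Statistical Association}, {\bf 112}, 1182--1198.
\item Austin, T. and Panchenko, D. (2014). A hierarchical version of the de Finetti and Aldous--Hoover representations. {\sl Probability Theory and Related Fields}, {\bf 159}, 809--823.
\item Barigozzi, M. and Hallin, M. (2024). The dynamic, the static, and the weak: factor models and the analysis of high-dimensional time series. arXiv:2407.10653.
\item Barron, A., Rissanen, J. and Yu, B. (1998). The minimum description length principle in coding and modeling. {\sl IEEE Transactions on Information Theory}, {\bf 44}, 2743--2760.
\item Bunea, F., Giraud, C., Luo, X., Royer, M. and Verzelen, N. (2020). Model assisted variable clustering: minimax-optimal recovery and algorithms. {\sl The Annals of Statistics}, {\bf 48}, 111--137.
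\item Chan, C., Al-Bashabsheh, A., Zhou, Q., Kaced, T. and Liu, T. (2016). Info-clustering: a mathematical theory for data clustering. arXiv:1605.01233.
\item Csisz\'ar, I. and Narayan, P. (2004). Secrecy capacities for multiple terminals. {\sl IEEE Transactions on Information Theory}, {\bf 50}, 3047--3061.
\item Grenander, U. and Szeg\H{o}, G. (1958). {\sl Toeplitz Forms and Their Applications}. University of California Press.
\item Khaleghi, A., Ryabko, D., Mary, J. and Preux, P. (2016). Consistent algorithms for clustering time series. {\sl Journal of Machine Learning Research}, {\bf 17}, 1--32.
\item Kingman, J.F.C. (1978). The representation of partition structures. {\sl Journal of the London Mathematical Society}, {\bf 18}, 374--380.
\item Misra, V. (2014). {\sl Universal Communication and Clustering}. Ph.D. thesis, Stanford University.
\item Misra, V. and Weissman, T. (2013). Unsupervised learning and universal communication. {\sl IEEE International Symposium on Information Theory}.
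\item Narayanan, H. (1991). The principal lattice of partitions of a submodular function. {\sl Linear Algebra and its Applications}, {\bf 144}, 179--216.
\item Raman, R.K. and Varshney, L.R. (2017). Universal joint image clustering and registration using partition information. arXiv:1701.02776.
\item Romanov, E., Bendory, T. and Ordentlich, O. (2022). On the role of channel capacity in learning Gaussian mixture models. arXiv:2202.07707.
\item Ryabko, D. (2017). Independence clustering (without a matrix). arXiv:1703.06700.
\item Shirani, F., Garg, S. and Erkip, E. (2019). A concentration of measure approach to database de-anonymization. arXiv:1901.07655.
\item Wang, R. and Hu, J. (2026). Shared information governs multi-view planted matching. arXiv:2611.32892.
\item Zhang, B., Pan, G., Yao, Q. and Zhou, W. (2024). Factor modelling for clustering high-dimensional time series. {\sl Journal of the American Statistical Association}, {\bf 119}, 1252--1263. arXiv:2101.01908.
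\end{description}
\end{document}
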